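# Polarizations of Gravitational Waves in Horndeski Theory on Arbitrary Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Horndeski theories by the polarizations that their scalar gravitational waves can have on arbitrary vacuum solutions, with no assumption of symmetry or weak coupling. The classification covers every analytic theory in which some scalar wave is separated by its speed from the other modes. At a fixed wave vector, the tidal matrices form a set whose largest dimension is 0, 1, 3, 4, 5 or 6, and we determine all Lagrangians with each value. The mixture of breathing and longitudinal polarizations known from flat spacetime is the case of dimension 1. Outside the luminal theories and one square-root family the dimension is 6, so the six amplitudes of a single wave obey no algebraic relation. In theories with a ghost-free flat vacuum, vector polarizations occur arbitrarily close to that vacuum unless the Lagrangian is $G_4(\phi)R+K(\phi,X)$. Nevertheless, any three waves on a common background obey a closure relation that holds in every Horndeski theory, and five generic waves determine the polarizations of all other scalar waves off the tensor cone.

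## 1 Introduction

Since the first detection of gravitational waves [1], their polarizations have become a way to test General Relativity (GR), and space-borne detectors will extend these tests [2]. A metric theory allows six polarizations: plus, cross, two vector polarizations, breathing and longitudinal [3]. To interpret a measurement, one has to know which combinations a given theory can produce.

Horndeski theory [4,5] is the general theory of a metric and one scalar field with second-order field equations. Hou, Gong and Liu [6] found its polarizations on flat spacetime with a constant scalar field. Besides plus and cross there is one mixture of the breathing and longitudinal polarizations, and there is no vector polarization. Dong, Liu and Liu [7] extended this analysis to scalar-tensor theories with higher derivatives. Zhu and Li [8] obtained the ratio of the two scalar amplitudes from Lorentz invariance. These results rely on the symmetry of the background.

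On general backgrounds, Dalang, Fleury and Lombriser [9] computed the tidal forces for the luminal theories, those with $G_{4,X}=G_5=0$. Propagation in this subclass was also studied in Ref. [10]. Ezquiaga and Zumalacárregui [11] studied the mixing of scalar and tensor waves, including quartic theories. The closest general work is that of Reall [12]. He determined the algebraic structure of the principal symbol of any Horndeski theory, factorized its characteristic polynomial, and expressed the polarization tensors through the symbol.

These works describe the waves on a given background. A polarization test requires something more, because the background at the detector is not known in advance: one needs the relations among the amplitudes that hold on *all* solutions of a theory. In this paper we determine how many such relations there are, for the whole Horndeski class. The result is Theorem 1 and Table 1. The main difficulty is that the background must solve the field equations while the wave vector stays on the characteristic cone. We then derive a test that involves several waves and remains valid when no relation for a single wave exists.

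Section 2 reviews the description of polarizations and fixes the notation. Section 3 derives the wave equations and the classification. Section 4 discusses experimental tests, and Section 5 concludes. Two calculations are placed in appendices. The signature is $(-,+,+,+)$, the speed of light is 1, and test particles follow geodesics of $g_{\mu\nu}$.

## 2 Review of Polarizations and Double Forms

Consider a perturbation $\delta g_{\mu\nu}=h_{\mu\nu}e^{i\theta}$, $\delta\phi=\psi e^{i\theta}$, at leading order in its frequency. Let $\xi=\nabla\theta$, and let $\Sigma=\ker\xi$ be the hyperplane tangent to the wavefront. Take an observer with orthonormal frame $(e_0,e_j)$ for whom $\xi_\mu=(-\omega,\mathbf k)$ and $\omega\ne0$. With $\mathbf n=\mathbf k/\omega$, the vectors $\hat e_j=e_j+n_je_0$ span $\Sigma$, and the linearized Riemann tensor gives

$$\delta R_{tjtk}=\tfrac12\omega^2\,h(\hat e_j,\hat e_k)\,e^{i\theta}.\tag{1}$$

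So the tidal matrix is proportional to the restriction of $h_{\mu\nu}$ to $\Sigma$, whatever the speed of the wave. This restriction is gauge invariant, and we denote it by $h$. The restriction of the metric is denoted by $\gamma$. For propagation along $z$,

$$h=\begin{pmatrix}h_b+h_+&h_\times&h_x\\ h_\times&h_b-h_+&h_y\\ h_x&h_y&h_l\end{pmatrix},\qquad \gamma=\mathrm{diag}(1,1,1-n^2).\tag{2}$$

We use the algebra of double forms [13]. A $(p,q)$ form is an element of $\Lambda^p\otimes\Lambda^q$, and

$$(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').$$

Symmetric tensors are $(1,1)$ forms, and the curvature is the $(2,2)$ form $\mathcal R=\frac14R_{\mu\nu\rho\sigma}\,dx^\mu\wedge dx^\nu\otimes dx^\rho\wedge dx^\sigma$. All $(p,p)$ forms commute. Every product or power of tensors below is taken in this algebra.

For a $(4,4)$ form write $\Omega=\langle\Omega\rangle g^4/4!$. For example, $\langle g^2\mathcal R\rangle=R$ and $\langle gA\mathcal R\rangle=-G^{\mu\nu}A_{\mu\nu}$. Put $\Xi=\xi\otimes\xi$ and $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. For a $(3,3)$ form $\Omega$, the number $\langle\Xi\Omega\rangle$ is a nonzero multiple of $\Omega|_\Sigma$. We also have

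$$(\xi\odot\eta)(\xi\odot\zeta)=-\Xi\,(\eta\odot\zeta).\tag{3}$$

On $\Sigma$, the product of two symmetric tensors is a symmetric matrix and the product of three is a number:

$$(AB)^{ij}=\epsilon^{ikl}\epsilon^{jmn}A_{km}B_{ln},\qquad ABC=(AB)^{ij}C_{ij}.$$

In particular, for $A=\mathrm{diag}(1,1,\Delta)$,

$$Ah=\begin{pmatrix}h_{33}+\Delta h_{22}&-\Delta h_{12}&-h_{13}\\ -\Delta h_{12}&h_{33}+\Delta h_{11}&-h_{23}\\ -h_{13}&-h_{23}&h_{11}+h_{22}\end{pmatrix}.\tag{4}$$

Two elementary facts will be used repeatedly.

- **(F1)** If $A$ is nondegenerate, the map $h\mapsto Ah$ is a bijection.
- **(F2)** If $w\ne0$, the products $(w\otimes w)B$ are exactly the symmetric matrices $M$ with $M^{ij}w_j=0$.

## 3 Gravitational Wave Polarizations on Arbitrary Backgrounds

Let $X=-\frac12\nabla_\mu\phi\nabla^\mu\phi$, $P=\nabla\phi\otimes\nabla\phi$ and $\Pi=\nabla\nabla\phi$. Note that $P^2=0$. The Horndeski Lagrangian, in the conventions of Refs. [5,6], is

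$$L=K-G_3\Box\phi+G_4R+\tfrac12G_{4,X}\langle g^2\Pi^2\rangle+G_5G^{\mu\nu}\Pi_{\mu\nu}-\tfrac16G_{5,X}\langle g\Pi^3\rangle .\tag{5}$$

We assume that $K,G_3,G_4,G_5$ are analytic on a connected open set of the $(\phi,X)$ plane.

Write the variation of the action as $\int\sqrt{-g}\,(\langle\mathcal E\,\delta g\rangle+\mathcal F\delta\phi)$. Horndeski's expression [4] for the metric equation, with the generalized Kronecker deltas written as products, is

$$\begin{aligned}\mathcal E&=C\mathcal R+V,\qquad C=a_1\Pi+a_2g+a_3P,\\ V&=\tfrac16a_{1,X}\Pi^3+\tfrac12(a_{2,X}g+a_{3,X}P)\Pi^2+(a_4g^2+a_5gP)\Pi+V_0,\\ V_0&=a_6g^3+a_7g^2P.\end{aligned}\tag{6}$$

The coefficients depend on $(\phi,X)$ and satisfy

$$a_{2,X}=a_3+2Xa_{3,X}-a_{1,\phi},\tag{7a}$$
$$a_4=Xa_5-\tfrac12a_{2,\phi},\tag{7b}$$
$$a_7+2Xa_{7,X}=a_{4,\phi}+3a_{6,X}.\tag{7c}$$

They can be read off by comparison with Eqs. (3.1)–(3.10) and (4.4) of Ref. [5]:

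$$\begin{aligned}a_1&=XG_{5,X},& a_2&=G_4-2XG_{4,X}+XG_{5,\phi},\\ a_3&=G_{5,\phi}-G_{4,X},& a_4&=\tfrac12(XG_{3,X}-G_{4,\phi}-2XG_{4,\phi X}),\\ a_5&=\tfrac12(G_{3,X}-4G_{4,\phi X}+G_{5,\phi\phi}),& a_6&=\tfrac1{12}(K-2XK_{,X}+2XG_{3,\phi}),\\ a_7&=\tfrac14(2G_{3,\phi}-K_{,X}-2G_{4,\phi\phi}).\end{aligned}\tag{8}$$

Regard $\mathcal E$ as a polynomial in $g,P,\Pi,\mathcal R$, with $\partial_X$ and $\partial_\phi$ acting only on its coefficients. Define

$$D=\partial_\Pi\mathcal E=a_1\mathcal R+\partial_\Pi V,\qquad Z=\partial_X\mathcal E=C_{,X}\mathcal R+V_{,X}.$$

Under a change of the second derivatives of the fields,

$$\delta\mathcal E=C\,\delta\mathcal R+D\,\delta\Pi,\qquad \delta\mathcal F=-2\langle D\,\delta\mathcal R+Z\,\delta\Pi\rangle .\tag{9}$$

The second formula is derived in Appendix A.

Denote the restrictions of $\nabla\phi,P,\Pi,\mathcal R,C,D,Z,V$ to $\Sigma$ by $w,p,\pi,r,c,d,z,v$. A wave has $\delta\mathcal R=\frac12\Xi he^{i\theta}$ and $\delta\Pi=-\Xi\psi e^{i\theta}$. The leading-order wave equations are therefore

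$$c\,h=2\psi\,d,\qquad d\,h=2\psi\,z.\tag{10}$$

This is the algebraic structure found by Reall [12], with $C$ as his effective metric. What we use in addition is that $c,d,z$ are the derivatives, with respect to $r,\pi,X$, of the single function

$$H=\mathcal E|_\Sigma=c\,r+v .\tag{11}$$

On flat spacetime with constant $\phi$, one has $c=G_4\gamma$ and $d=-\frac12G_{4,\phi}\gamma^2$. The first of Eqs. (10) is then exact at any frequency, and it gives $h=-(G_{4,\phi}/G_4)\psi\gamma$. For a scalar of mass $m$ we have $1-n^2=m^2/\omega^2$, which reproduces the mixed polarization of Ref. [6].

### 3.1 The three modes

Suppose that $c=\mathrm{diag}(1,1,\Delta)$ in some basis of $\Sigma$. In that basis put $d_+=(d^{11}-d^{22})/2$ and $d_\times=d^{12}$, and define $h_+,h_\times$ in the same way. By Eq. (4), four components of $h$ are fixed by $\psi$:

$$h_{11}+h_{22}=2\psi d^{33},\quad h_{13}=-2\psi d^{13},\quad h_{23}=-2\psi d^{23},\quad h_{33}=\psi(d^{11}+d^{22}-\Delta d^{33}).$$

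The remaining equations are

$$\begin{pmatrix}\Delta&0&2d_+\\0&\Delta&2d_\times\\2d_+&2d_\times&f\end{pmatrix}\begin{pmatrix}h_+\\h_\times\\\psi\end{pmatrix}=0,\tag{12}$$

where $f=2d^{33}(d^{11}+d^{22})-\Delta(d^{33})^2-4(d^{13})^2-4(d^{23})^2-2z$. The determinant is $\Delta Q$, with

$$Q=\Delta f-4(d_+^2+d_\times^2).$$

This is Reall's factorization. We call $\det c=0$ the *tensor cone*. It carries a mode with $\psi=0$.

Off the tensor cone, and for any signature of $c$, (F1) reduces Eqs. (10) to

$$h=\psi S,\qquad cS=2d,\qquad q:=\tfrac12cS^2-2z=0 .\tag{13}$$

We call such a wave *simple* if also $\partial q/\partial\xi\neq0$. A simple wave has $\psi\ne0$ and is a nonrepeated root of the dispersion relation. Its polarization is therefore unambiguous.

### 3.2 Free background data

By a *background* we mean a set of values $(\phi,\nabla\phi,\Pi,\mathcal R)$ at one point that satisfies $\mathcal E=0$ and $\mathcal F=0$. Appendix B shows that every background used below is realized by an exact local vacuum solution.

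The wave depends only on $(\xi,\phi,\nabla\phi,\pi,r)$. The following lemma says that the eleven field equations impose only one condition on these variables.

**Lemma.** *Near a simple wave the backgrounds form a manifold, and the map from pairs (background, $\xi$) to the hypersurface $H=0$ in the variables $(\xi,\phi,\nabla\phi,\pi,r)$ is a submersion.*

*Proof.* One of the eleven equations is $H=0$, and $\partial H/\partial r=c\ne0$. By the implicit function theorem, it suffices to show that the other ten have independent derivatives along variations that fix $\phi,\nabla\phi,\pi,r$. The variations $\delta\mathcal R=-\frac12(\xi\odot\eta)h'$ and $\delta\Pi=(\xi\odot\eta)\psi'$ are of this kind, for any $\eta,h',\psi'$.

Suppose that a combination $\langle B\,\delta\mathcal E\rangle+\chi\,\delta\mathcal F$, with $B$ symmetric, vanishes on all of them. By Eq. (9),

$$\big\langle(\xi\odot\eta)\big(-\tfrac12CBh'+\psi'DB+\chi Dh'-2\chi\psi'Z\big)\big\rangle=0 .\tag{14}$$

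Taking $\eta=\xi$ gives $B|_\Sigma=\chi S$.

If $\chi\ne0$, normalize $\chi=1$ and take $(h',\psi')=(B,1)$. Equation (14) then says that $\langle\Xi(-\frac12CB^2+2DB-2Z)\rangle$ has zero gradient in $\xi$. For all nearby $\xi$, this function is a nonzero multiple of $q-\frac12c(B|_\Sigma-S)^2$. At the given $\xi$ we have $q=0$, and the second term vanishes to second order. Hence $\partial q/\partial\xi=0$, contrary to simplicity.

So $\chi=0$ and $B=\xi\odot\zeta$ for some $\zeta$. Equations (3) and (14) give $c\,(\eta\odot\zeta)|_\Sigma=0$ for all $\eta$. By (F1), $\zeta|_\Sigma=0$. Thus $B\propto\Xi$, and the combination is a multiple of $\delta H$. ∎

### 3.3 Polarizations

Fix $\xi$, and collect the real tidal matrices $h$ of the simple waves with this wave vector on all backgrounds. Let $N$ be the largest dimension of a manifold contained in such a set, over all $\xi$. The overall amplitude counts as one dimension. By Eq. (1), $N$ does not depend on the observer.

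To compute $N$, start from any simple wave. We call variables *free* if they take all values in some open set on nearby simple waves. By the Lemma, the only conditions on them are $H=0$ and $q=0$. If $S$ is free at fixed $\xi$, then $N=6$.

We use three kinds of arbitrarily small adjustment.

1. We can change $(\phi,\nabla\phi)$ by the Lemma and restore $q=0$ by moving $\xi$. So we may assume that $\nabla\phi\ne0$, and that any given analytic function of $(\phi,X)$ that is not identically zero is nonzero.
2. On a fixed background we can move $\xi$ within the hypersurface $q=0$ and avoid sets of codimension two. So we may assume that $w\neq0$, and that $\xi^2$ and $\xi\cdot\nabla\phi$ are not both zero.
3. If $H=q=0$ can be solved for components of $(\pi,r)$, then $(\xi,\phi,\nabla\phi)$ are free. In that case we choose $\xi^2\ne0$ and $\xi\cdot\nabla\phi\ne0$. Then $\gamma$ is nondegenerate, and $(w,X)$ are independent coordinates for $\nabla\phi$.

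**Case 1: $a_1\not\equiv0$.** At fixed $(\xi,\phi,\nabla\phi)$ we may use $(c,S)$ in place of $(\pi,r)$, because $c=a_1\pi+a_2\gamma+a_3p$ and $a_1r=\frac12cS-\partial_\pi v$. The two conditions become polynomial:

$$2a_1H=c^2S+(\text{terms independent of }S),\qquad 2q=cS^2+(\text{terms of degree}\le1\text{ in }S).$$

Their gradients with respect to $c$ have leading terms $2cS$ and $S^2$ in $S$. Wherever these gradients are independent, we can solve for two components of $c$, and $S$ is free. We show that this happens at some nearby wave.

At fixed $c$, the equation $H=0$ defines a five-dimensional affine space parallel to the $c$-traceless tensors. On it, the quadratic part of $2q$ is $-\det c\;c^{ij}c^{kl}S_{ik}S_{jl}$, where $c^{ij}$ is the inverse of $c$. This form is nondegenerate. So $q=0$ is an irreducible quadric, singular at most at its center. By the Lemma, the pairs (background, $\xi$) for which $S$ is the center have codimension five, whereas simple waves form a hypersurface. We may therefore assume that $S$ is a smooth real point of the quadric.

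Suppose the two gradients were dependent on a neighborhood of this point in the quadric. That neighborhood is Zariski dense in the quadric, so their $2\times2$ minors would be divisible by $q$ on the affine space. Taking the terms of degree three, $cS$ and $S^2$ would be dependent for every complex $S$ with $c^2S=cS^2=0$. But choose a complex basis in which $c$ is the identity, and put $\rho=e^{2\pi i/3}$. Then $S=\mathrm{diag}(1,\rho,\rho^2)$ satisfies both conditions, while

$$cS=-\mathrm{diag}(1,\rho,\rho^2),\qquad S^2=2\,\mathrm{diag}(1,\rho^2,\rho)$$

are independent. Hence $N=6$.

In the remaining cases $a_1\equiv0$. Then $c=a_2\gamma+a_3p$, and $a_2\ne0$ because $c$ is nondegenerate. Put

$$\mu=a_3/a_2,\qquad\lambda=a_{2,X}/a_2,\qquad\nu=a_2\mu_{,X}.$$

We have

$$c_{,X}=\lambda c+\nu p,\qquad d=c_{,X}\pi+a_4\gamma^2+a_5\gamma p,\qquad z=c_{,X}r+v_{,X}.\tag{15}$$

**Case 2: $\nu\not\equiv0$ and $a_{2,X}\not\equiv0$.** Both $H$ and $q$ are affine in $r$, with independent coefficients $c$ and $-2c_{,X}$. So they can be solved for two components of $r$, and $(\xi,\phi,\nabla\phi,\pi)$ are free. The determinant

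$$\det c_{,X}=a_{2,X}^2\,(a_{2,X}+a_{3,X}\gamma^{ij}w_iw_j)\det\gamma$$

is nonzero for generic $w$. By (F1), $\pi\mapsto S$ is then an affine bijection. Hence $N=6$.

**Case 3: $a_3\not\equiv0$ and $a_{2,X}\equiv0$.** Equation (7a) gives $a_3=-2Xa_{3,X}$, so $\nu=a_{3,X}\not\equiv0$. As in Case 2, $(\xi,\phi,\nabla\phi,\pi)$ are free. The equation $cS=2d$ becomes

$$M:=\gamma\,(a_2S-2a_4\gamma)=p\,(2a_{3,X}\pi+2a_5\gamma-a_3S).\tag{16}$$

By (F2), it has a solution $\pi$ exactly when $M^{ij}w_j=0$. The solution can be chosen continuously in $(S,w)$, because $\pi\mapsto p\pi$ has constant rank.

Choose $M$ of rank two and $\gamma^{ij}w_iw_j\ne0$. Every nearby singular matrix has a kernel close to $w$. So, as $w$ and $\pi$ vary at fixed $(\xi,\phi,X)$, the tensor $S$ fills an open piece of the hypersurface $\det M=0$. Under a rescaling of $S$, the derivative of $\det M$ is a nonzero multiple of

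$$a_2(\gamma S)^{ij}w_iw_j=4a_4\,\gamma^{ij}w_iw_j\det\gamma .$$

If $a_4\not\equiv0$, the rescaling is transverse to the hypersurface. The matrices $h=\psi S$ then fill an open set, and $N=6$.

If $a_4\equiv0$, Eq. (16) shows that every simple wave satisfies

$$\det(\gamma h)=0 .\tag{17}$$

By Eq. (4) with $\Delta=1-n^2$, this is a nontrivial cubic relation among the six amplitudes for every $\xi$. Hence $N=5$.

**Case 4: $a_3\not\equiv0$ and $\nu\equiv0$.** Locally $\mu=\mu(\phi)\ne0$. With $\tau=1-2\mu X$, Eq. (7a) gives

$$\lambda=\mu/\tau,\qquad\lambda_{,X}=2\lambda^2,\qquad a_2=A(\phi)|\tau|^{-1/2}.$$

Define $S_0=s_1\gamma+s_2p$ by $s_1=2a_4/a_2$ and $s_2+\mu s_1=2a_5/a_2$. Then

$$v=\tfrac12\lambda c\pi^2+\tfrac12cS_0\pi+v_0,\qquad S=2\lambda\pi+S_0 .\tag{18}$$

We solve $H=0$ for a component of $r$ and use $S$ in place of $\pi$. On $H=0$ we have $z=v_{,X}-\lambda v=a_2\partial_X(v/a_2)$. The terms of $q$ quadratic in $\pi$ cancel, since $\lambda_{,X}=2\lambda^2$. What remains is

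$$q=cYS-q_0,\qquad Y=\partial_\tau(\tau S_0),\qquad q_0=cYS_0-\tfrac12cS_0^2+2a_2\partial_X(v_0/a_2).\tag{19}$$

If $Y\equiv0$, then $q$ does not depend on $S$, and $S$ is free. Otherwise $cY\neq0$ by (F1), so $q=0$ can be solved for one component of $S$, and $(\xi,\phi,\nabla\phi)$ are free. Write $cY=\kappa_1\gamma^2+\kappa_2\gamma p$. There are three possibilities.

(a) If $q_0\not\equiv0$, then $S$ fills an open piece of an affine hyperplane that misses the origin. Its multiples fill an open set.

(b) If $q_0\equiv0$ and $\kappa_2\not\equiv0$, then $q=\kappa_1\gamma^2S+\kappa_2(\gamma S)^{ij}w_iw_j$. The condition $(\gamma S)^{ij}w_j=0$ defines only a three-dimensional subspace, which we can avoid. Then $q=0$ can be solved for a component of $w$, and $S$ is free.

(c) Suppose that $q_0\equiv0$ and $\kappa_2\equiv0$. We show that this contradicts Eq. (7c). Here $Y=y(\gamma-\mu p)$ with $y\ne0$. Since $\kappa_2=a_2\partial_\tau[\tau(s_2+\mu s_1)]$, the product $\tau(s_2+\mu s_1)$ is independent of $X$. Equation (7b) reads

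$$s_1=X(s_2+\mu s_1)-A'/A-\mu'X/\tau .$$

It follows that $S_0=Y+S_1/\tau$, where the coefficients of $Y$ and $S_1$ are independent of $X$. The condition $q_0=0$ becomes

$$\partial_X(v_0/a_2)=\tfrac14(\gamma+\mu p)S_1^2/\tau^2-\tfrac14y^2(\gamma^3-\mu\gamma^2p).$$

As $w$ is free, we may compare the coefficients of $\gamma^3$ and $\gamma^2p$. With $\alpha_i=a_i/a_2$, at fixed $\phi$,

$$\alpha_{6,X}=-\tfrac14y^2+\mathrm{const}/\tau^2,\qquad\alpha_{7,X}=\tfrac14\mu y^2+\mathrm{const}/\tau^2 .$$

Dividing Eq. (7c) by $a_2$ gives

$$\frac{\alpha_7}{\tau}+2X\alpha_{7,X}=\frac12s_{1,\phi}+\frac12s_1\Big(\frac{A'}A+\frac{\mu'X}\tau\Big)+3\alpha_{6,X}+\frac{3\mu\alpha_6}\tau .$$

Both sides are rational in $X$, so the identity extends to all $X$. As $X\to\infty$ every term is bounded except $2X\alpha_{7,X}\sim\frac12\mu y^2X$. This is the contradiction.

Hence $N=6$ in Case 4.

**Case 5: $a_3\equiv0$.** By Eq. (7a), $a_2=a_2(\phi)$, and

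$$S=\frac2{a_2}\,(a_4\gamma+a_5\,w\otimes w).\tag{20}$$

This agrees with the polarization found for the luminal theories in Refs. [9,11].

If $a_5\equiv0$, then $a_4=-a_{2,\phi}/2$. So $N=0$ when $a_2$ is constant, and $N=1$ otherwise.

If $a_5\not\equiv0$, we must check that $w$ is free. The coefficient of $\pi$ in $q$ is $-2\gamma(a_{4,X}\gamma+a_{5,X}p)$. It vanishes only if $a_{4,X}=a_{5,X}=0$. For $\xi^2\ne0$ this follows from (F1). For $\xi^2=0$ it follows from the 11 and 33 entries of Eq. (4), since $w_3\propto\xi\cdot\nabla\phi\neq0$. But Eq. (7b) gives $a_5=a_{4,X}-Xa_{5,X}$, so the coefficient is nonzero and $w$ is free.

The matrices $\psi\,w\otimes w$ form a three-dimensional set with tangent space $\{w\odot\eta\}$. A nondegenerate $\gamma$ is not in this space. Hence $N=3$ if $a_4\equiv0$, and $N=4$ otherwise.

It remains to express the cases through the Lagrangian. If $a_1\equiv0$, then $G_5=G_5(\phi)$ locally. By Eq. (8), this term is equivalent to adding $(-2X^2G_5''',-3XG_5'',-XG_5')$ to $(K,G_3,G_4)$, so we may set $G_5=0$. Then $a_3\equiv0$ means $G_4=A(\phi)$, and $a_{2,X}\equiv0$ means $G_4=A(\phi)+B(\phi)\sqrt{|X|}$. In summary, we have proved the following.

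**Theorem 1.** *Suppose that an analytic Horndeski theory has a simple wave on at least one background. Then $N$ is given by Table 1, and every simple wave satisfies the relation listed there. The dimension $N$ is attained with backgrounds and wave vectors arbitrarily close to those of any given simple wave.*

**Table 1.** Polarizations of scalar waves. In the first five rows $G_5=0$, after any $G_5(\phi)$ has been absorbed. The function $K$ is arbitrary, and $A,B$ are locally functions of $\phi$.

| $N$ | $G_4$ | $G_3$ | Relation |
|---|---|---|---|
| 0 | constant | $G_{3,X}\equiv0$ | $h=0$ |
| 1 | $A$, with $A'\not\equiv0$ | $G_{3,X}\equiv0$ | $h\propto\gamma$ |
| 3 | $A$, with $A'\not\equiv0$ | $XG_{3,X}\equiv A'$ | $\operatorname{rank}h\le1$ |
| 4 | $A$ | all other $G_3$ | $\operatorname{rank}(h-s\gamma)\le1$ for some $s$ |
| 5 | $A+B\sqrt{\lvert X\rvert}$, with $B\not\equiv0$ | $XG_{3,X}\equiv A'+2B'\sqrt{\lvert X\rvert}$ | $\det(\gamma h)=0$ |
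| 6 | all other theories | | none |

The last sentence of the theorem implies that $N$ cannot be lowered by imposing open conditions on the background, such as weak coupling, as long as one simple wave remains.

The exceptional rows $N=3$ and $N=5$ are not empty. In either family, take $X>0$, $\Pi=0$ and $C$ Lorentzian. Choose $K$ and $K_{,X}$ at this point so that $a_6=0$ and $a_7\neq0$. Then $\mathcal R=-(a_7/a_2)gP$ solves $\mathcal E=0$, and $\mathcal F=0$ fixes $K_{,\phi}$. Here $S=2a_5p/a_2$, and Eq. (7c) gives $q\propto a_7\xi^2-a_{7,X}(\xi\cdot\nabla\phi)^2$. The value of $K_{,XX}$ can now be chosen to make this a real cone different from the tensor cone.

### 3.4 Backgrounds near the flat vacuum

For the ghost-free theories of Ref. [6], the assumption that a simple wave exists can be removed. Let $K=K_{,\phi}=0$ at $(\phi_0,0)$, and suppose that there

$$G_4>0,\qquad\kappa:=K_{,X}-2G_{3,\phi}+3G_{4,\phi}^2/G_4>0 .\tag{21}$$

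Rescale the action so that $G_4=1$ at this point. By Eq. (9), the linearized field equations determine the Ricci tensor and $\kappa\Box\phi$. Thus the nearby backgrounds form a manifold parametrized by $\phi$, $\nabla\phi$, the traceless part of $\Pi$ and the Weyl tensor. In particular $\pi$ is free, because $\xi\odot e_0$ has nonzero trace and vanishes on $\Sigma$.

Fix a direction of propagation and vary $n$ near 1. In the vacuum, $\Delta=1-n^2$ and $Q=\kappa(1-n^2)^2$. On nearby backgrounds $\Delta$ therefore has a simple zero $n_T$. Also, $Q$ is strictly convex on a fixed interval around 1, and is positive at its ends.

If $Q$ takes a negative value, it has two simple zeros. At least one differs from $n_T$ and gives a simple wave. Otherwise $Q\geq0$. Since $Q(n_T)=-4(d_+^2+d_\times^2)$, we then have $Q(n_T)=Q'(n_T)=0$, that is,

$$d_+=d_\times=f=0\quad\text{on the tensor cone}.\tag{22}$$

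So either simple waves occur arbitrarily close to the vacuum and Theorem 1 applies, or Eq. (22) holds on all nearby backgrounds. Consider the second alternative.

First take $\delta\mathcal R=W$ with $CW=0$, which means that $W$ is a Weyl tensor for the metric $C$. By Eq. (9), this variation is tangent to the manifold of backgrounds if the single condition $\langle DW\rangle=0$ holds. It changes $(d_+,d_\times)$ by $a_1(W_+,W_\times)$. These are the two real parts of a Newman–Penrose component of $W$, so one linear condition cannot make both vanish identically. Hence $a_1\equiv0$.

Next vary $\Pi$, again subject to one linear condition. By Eqs. (4) and (15) at $\Delta=0$, the change in $(d_+,d_\times)$ is $\nu(p\,\delta\pi)_{+,\times}$. This map has rank two when $\nu w_3\ne0$. Hence $\nu\equiv0$.

If $a_3\not\equiv0$, then $h=\psi(2\lambda\pi+S_0)$ solves the first of Eqs. (10), as in Case 4. It solves the second by Eq. (22). Since $\pi$ is free, these matrices fill an open set. If $a_3\equiv0$, then $f=0$ for all $\pi$ forces $a_5\equiv0$, by the computation in Case 5.

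The rows $N=3$ and $N=5$ are excluded by analyticity at $X=0$. In the row $N=4$, Eq. (20) gives $h_x=2\psi a_5w_1w_3/a_2$, which is nonzero for generic $w$. Finally, if $a_1\equiv a_3\equiv a_5\equiv0$, Eqs. (4) and (10) give $h_x=h_y=0$ for every wave. We have proved the following.

**Theorem 2.** *Consider an analytic Horndeski theory with a flat vacuum satisfying Eq. (21), and any neighborhood of that vacuum in the space of backgrounds.*

1. *Vector polarizations are absent on all these backgrounds if and only if $L=G_4(\phi)R+K(\phi,X)$, up to a total derivative.*
2. *The tidal matrices at some fixed wave vector fill an open subset of the six-dimensional polarization space unless $L=G_4(\phi)R+K(\phi,X)-G_3(\phi,X)\Box\phi$, up to a total derivative.*

## 4 Experimental Tests

### 4.1 Three waves

When $N=6$, no algebraic relation among the amplitudes of one wave can test the theory without information about the background. Different waves on the same background, however, are related.

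Consider waves labeled $a,b,\ldots$ at the same point, with pairwise nonparallel wave vectors. Let $x,y$ be a basis of the plane $\Sigma_a\cap\Sigma_b$, and define

$$I_{ab}=C(x,x)\,h_a(y,y)+C(y,y)\,h_a(x,x)-2C(x,y)\,h_a(x,y).\tag{23}$$

The same basis is used for $I_{ba}$. Evaluating the first of Eqs. (10) on this plane gives $I_{ab}=2\psi_aD(x,y,x,y)$. The last factor is the same for both waves, so

$$\psi_bI_{ab}=\psi_aI_{ba}.\tag{24}$$

The scalar amplitudes are not observable. They can be eliminated around a triangle, as antenna phases are in radio interferometry [14]. For any three waves,

$$I_{12}I_{23}I_{31}=I_{21}I_{32}I_{13}.\tag{25}$$

This closure relation holds in every Horndeski theory and on every background. It does not depend on the normalization of the waves or of $C$.

All quantities in Eq. (25) are measurable in principle. The common plane consists of the vectors $x=(\mathbf n_a\cdot\mathbf x,\mathbf x)$ with $\mathbf x\perp\mathbf n_a-\mathbf n_b$. By Eq. (1), $h_a(x,y)$ is proportional to the tidal matrix of wave $a$ contracted with $\mathbf x$ and $\mathbf y$. A Lorentzian $C$ is fixed up to scale by the tensor cone. If this is the light cone, one may take

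$$C(x,y)=\mathbf x\cdot\mathbf y-(\mathbf n_a\cdot\mathbf x)(\mathbf n_a\cdot\mathbf y).$$

### 4.2 Five waves

Now fix $C$ and take five wave vectors, any four of which are independent. Let $h_1,\ldots,h_5$ be real tidal matrices with all $I_{ab}\ne0$, and suppose that every triple satisfies Eq. (25). Then Eq. (24) has the solution $\psi_1=1$, $\psi_a=I_{a1}/I_{1a}$, which is unique up to scale. The five forms $d_a=c_ah_a/(2\psi_a)$ agree on the ten planes $\Sigma_a\cap\Sigma_b$.

These ten matching conditions are independent, because four points in general position impose independent conditions on conics. So the matching quintuples form a space of dimension $30-10=20$. This is also the dimension of the space of tensors $D$ with the symmetries of the Riemann tensor.

The restriction map between the two spaces is injective. To see this, choose a basis in which $\xi_a\propto dx^a$ for $a\le4$ and $\xi_5=\sum_adx^a$. If $D$ vanishes on $\Sigma_1,\ldots,\Sigma_4$, only $D_{1234}$, $D_{1342}$ and $D_{1423}$ can be nonzero, and their sum is zero. Vanishing on the plane spanned by $\partial_1-\partial_2$ and $\partial_3-\partial_4$, which lies in $\Sigma_5$, gives $D_{1342}=D_{1423}$. Permuting the indices shows that all three components are equal, so $D=0$.

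Thus a tensor $D$ reproducing the five polarizations exists, and it is unique up to scale. For unknown $D$, the closure relations are therefore the only conditions that the first of Eqs. (10) places on five such waves. Moreover, the five waves determine the polarization of every further wave off the tensor cone from its wave vector, through $ch\propto d$. Neither the Lagrangian nor the scalar background has to be known.

## 5 Conclusion

We have classified Horndeski theories by the polarizations of their scalar waves on arbitrary vacuum solutions. The flat-space relation $h\propto\gamma$ holds for all simple waves only when $L=G_4(\phi)R+K(\phi,X)$. The other luminal theories add a term of rank one. One square-root family obeys the cubic relation (17). In every other theory the tidal matrices fill an open set. The number of propagating degrees of freedom is still three, and the additional freedom lies in the background. In particular, a vector polarization would not by itself imply a vector degree of freedom or rule out Horndeski theory. A violation of the closure relation (25) by three high-frequency waves on a common background would rule it out.

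These results are local and hold at leading order in the frequency. Theorem 1 requires one simple wave, and Theorem 2 replaces this requirement by a ghost-free flat vacuum. The theorems determine which polarizations are possible. Their amplitudes at a detector depend on the source and on the local background, and we have not estimated them.

## Appendix A: The Scalar Field Equation

Let $d^\nabla$ be the covariant exterior derivative on the first factor of a double form. Let $\iota$ be contraction with $\nabla\phi$ on the second factor. Put $\alpha=d\phi\otimes1$ and $\beta=dX\otimes1$. The Bianchi and Ricci identities give

$$d^\nabla g=d^\nabla\mathcal R=0,\qquad d^\nabla P=-\alpha\Pi,\qquad d^\nabla\Pi=-\iota\mathcal R,$$

and directly

$$\iota g=\alpha,\qquad\iota P=-2X\alpha,\qquad\iota\Pi=-\beta .$$

Both operators obey the ordinary chain rule when the differentiated factor is written on the left. Hence

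$$d^\nabla\mathcal E=\alpha(\partial_\phi\mathcal E-\Pi\,\partial_P\mathcal E)+\beta Z-(\iota\mathcal R)D .$$

For a polynomial $F$ in $g,P,\Pi$, we also have $\iota F=\alpha TF-\beta\,\partial_\Pi F$, where $T=\partial_g-2X\partial_P$.

Let $J$ be the polynomial with $\partial_\Pi J=V_{,X}$ that vanishes at $\Pi=0$. Using $\partial_\Pi^2V=C_{,X}$, we obtain

$$d^\nabla\mathcal E=-\iota\big(\tfrac12a_1\mathcal R^2+\mathcal R\,\partial_\Pi V+J\big)+\alpha\big[\partial_\phi\mathcal E-\Pi\,\partial_P\mathcal E+\mathcal R\,T\partial_\Pi V+TJ\big].$$

Terms containing $P$ drop out of the square bracket, because $\alpha P=0$. The coefficients of $\mathcal R\Pi$, $\mathcal Rg$ and $g^2\Pi$ vanish by Eqs. (7a), (7b) and (7c). Those of $\Pi^3$ and $g\Pi^2$ vanish by the $X$ derivatives of Eqs. (7a) and (7b). Only $a_{6,\phi}g^3$ remains.

The Noether identity for diffeomorphisms is $d^\nabla\mathcal E=\frac1{12}\mathcal F\alpha g^3$. For a $(4,4)$ form, $\iota\Omega=\frac16\langle\Omega\rangle\alpha g^3$. Therefore

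$$\mathcal F=12a_{6,\phi}-\langle a_1\mathcal R^2+2\mathcal R\,\partial_\Pi V+2J\rangle$$

wherever $\nabla\phi\neq0$, and everywhere by continuity. Differentiating with respect to $\mathcal R$ and $\Pi$ gives Eq. (9).

## Appendix B: Existence of Local Solutions

We show that a background is realized by a local analytic solution whenever some covector has $\det c\ne0$ and $q\ne0$. Such covectors exist near any simple wave, and $dt$ is one near the vacuum of Section 3.4. The argument adapts the usual Cauchy–Kovalevskaya construction in GR; see Ref. [15] for local solvability of the Einstein equations.

Choose coordinates in which this covector is $dx^0$, and let $a,b$ run over $1,2,3$. Represent the background by quadratic polynomials $g_{\mu\nu}(x)$ and $\phi(x)$, and keep $g_{0\mu}(x)$ fixed throughout. Define $E^{\mu\nu}$ by $E^{\mu\nu}B_{\mu\nu}=\langle\mathcal EB\rangle$. The four constraints $E^{0\mu}=0$ contain no second derivatives with respect to $x^0$.

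The constraint $E^{00}=0$ does not contain $\partial_0\partial_1g_{ab}$. Its derivative with respect to $\partial_1^2g_{ab}$ is proportional to $c\,(dx^1\otimes dx^1)$, which is nonzero by (F1). By Eq. (3), the derivative of $E^{0a}\zeta_a$ with respect to $\partial_0\partial_1g_{ab}$ is proportional to $c\,(dx^1\odot\zeta)$. By (F1) this is nonzero for every $\zeta\ne0$, so these three constraints have rank three.

We can thus solve the constraints for $\partial_1^2$ of one component of $g_{ab}$ and for $\partial_1$ of three components of $\partial_0g_{ab}$. This is a Kovalevskaya system in $x^1$ on the surface $x^0=0$. Taking all other data from the polynomials, we obtain analytic initial data that satisfy the constraints.

Because $\det c\ne0$ and $q\ne0$, Eqs. (10) have only the zero solution for $\xi=dx^0$. So $E^{ab}=0$ and $\mathcal F=0$ can be solved for $\partial_0^2g_{ab}$ and $\partial_0^2\phi$. A second application of the Cauchy–Kovalevskaya theorem gives a local solution of these equations.

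The Noether identity $2\nabla_\mu E^{\mu\nu}=\mathcal F\nabla^\nu\phi$ is now a homogeneous linear Kovalevskaya system for $E^{0\nu}$ with zero initial data. Hence $E^{0\nu}=0$ as well. Uniqueness in the implicit function theorem shows that the solution has the prescribed values of $(\phi,\nabla\phi,\Pi,\mathcal R)$ at the origin.
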